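# Cutoff and Hydrodynamics for Nonlinear Stochastic Follow-the-Leader Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of $n$ particles on the real line that follow a leader. Each follower jumps forward at a rate, and by an amount, that depend on the gap in front of it. For a linear rate, uniform jumps and an Exponential leader, Banerjee, Budhiraja and Imon placed the mixing time of the gap process between orders $n$ and $n(\log n)^2$. We prove total variation cutoff for this model and for an infinite-dimensional class of nonlinear monotone models, whose stationary laws are in general unknown. If the leader's jumps have mean $v$ and finite variance, the mixing time is $n\,u(v)/v+O(\sqrt n(\log n)^C)$, where $u(v)$ is the limiting average stationary gap. Cutoff persists when the jumps have any finite moment of order greater than one. We also prove a hydrodynamic limit from arbitrary continuous profiles. For power law rates we obtain cutoff from general macroscopic profiles, at a time given by a variational formula, and show that the exponent $1/2$ in the window cannot be lowered. The proofs use neither product measures nor a last passage representation.

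## 1 Introduction

### 1.1 Motivation and model

In a follow-the-leader model, each vehicle in a line adjusts its motion to the one immediately ahead. Since the work of Gazis, Herman and Rothery [10], this response has usually been taken to be a nonlinear function of the spacing, often a power of it.

Banerjee, Budhiraja and Imon [3] introduced a pure jump version of these dynamics. A leader moves as a compound Poisson process. Every other particle jumps at a rate equal to the gap in front of it and lands uniformly in that gap. With this choice the followers evolve as in Hammersley's process [1]. Their positions are given by last passage percolation, and the stationary gaps are independent when the leader's jumps are Exponential.

Both properties are fragile. If the rate $y$ is replaced by $\sqrt y$, for example, the last passage formula is lost and the criterion of [8] for product stationary laws fails. In this paper we allow such nonlinear rates, together with general jump laws. Our structural assumptions are that the dynamics are monotone and that rates increase when all distances are dilated.

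### 1.2 Questions and challenges

The main quantitative result of [3] is the bound $c_1n\le t_{\rm mix}\le c_2n(\log n)^2$ for an Exponential leader. It leaves several questions open. What is the true mixing time, and is there cutoff? How does the answer depend on the leader? Does it survive when the model is no longer exactly solvable?

Three difficulties arise in the nonlinear setting. First, there is no formula for the equilibrium, so even the length of the stationary flock is not known to concentrate. Second, rates and jumps are unbounded, and the standard concentration arguments would need tail bounds on the gaps that are not available. Third, macroscopic convergence is not enough for mixing in total variation. One must exclude microscopic discrepancies that linger after the profile has relaxed.

### 1.3 Our contributions

1. In Theorem 3.1 we show that the stationary flock has length $nu(v)$, up to an error that is $\sqrt n(\log n)^C$ for a leader of finite variance. We measure trajectories in a Lévy-type distance, which allows shifts of both time and space. In this distance a follower stays close to its predecessor whatever the predecessor does. This gives bounded martingale differences with no prior information on the gaps.

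2. Our main result, Theorem 3.2, gives cutoff at time $nu(v)/v$. This is the time at which the last particle of a stationary flock reaches the leader's starting point. The key tool is a deterministic barrier, Lemma 4.3. It shows that the influence of the initial state on a particle decays exponentially in the distance the particle has travelled beyond that point. For the model of [3] we obtain $t_{\rm mix}\sim n$.

3. In Theorem 3.4 we prove a hydrodynamic limit whose flux is the inverse function of $u$.

4. For power law rates, Theorem 3.5 gives cutoff from prescribed macroscopic profiles. Proposition 3.6 shows that the cutoff window is at least of order $\sqrt n$ when the leader is Exponential.

We do not determine the shape of the transition inside the window. Non-monotone dynamics, such as uniform jumps at rate $y^\gamma$ with $\gamma>1$, are not covered.

### 1.4 Other related works

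Cutoff for driven conservative systems is known for the asymmetric exclusion process on a segment [14], for several regimes of open exclusion [7, 9], and for the biased walk on the simplex [15]. The link between mixing and hydrodynamic relaxation comes from these works. All of them concern dynamics with explicit bulk equilibria. For recent universality results on symmetric exclusion, see [11].

The hydrodynamics of Hammersley's process were obtained in [1, 19]. Hydrodynamic limits without explicit invariant measures were proved for bounded lattice systems in [2, 20], and for deterministic car-following with random drivers in [6]. Jump models of the present kind were considered by Krug and García [13].

We use several classical ideas. Treating a follower as a random map on trajectories is standard for queues in tandem [16]. Martingale bounds for passage times go back to Kesten [12]. Our barrier is a microscopic relative of the exponential weights used to prove stability of travelling waves [18]. Contraction followed by exact coupling is the scheme of [17]. Section 7 uses the method of relaxed limits of [5].

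### 1.5 Notation

Positive constants $c,C$ may depend on the model but not on $n$. Events hold *with high probability* if their probabilities tend to one. They hold *with overwhelming probability* if their probabilities are $1-O(n^{-k})$ for every $k$. A *trajectory* is a nondecreasing, right-continuous, real-valued function of time.

## 2 Model Description

The particles occupy positions $X_0(t)\ge X_1(t)\ge\dots\ge X_n(t)$. The leader $X_0$ jumps at rate one, with independent jump sizes of law $\theta$ on $(0,\infty)$. Throughout, we assume that
$$\int z^p\,\theta(dz)<\infty\quad\text{for some }p\in(1,2],$$
and we write $v=\int z\,\theta(dz)$.

The followers are governed by a positive function $\Lambda(y,z)$, defined for $0<z\le y$. A follower with gap $y$ makes jumps that leave a gap of at most $z$ at rate $\Lambda(y,z)$. Its total jump rate is $g(y)=\Lambda(y,y)$. A follower with gap zero does not move.

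The gap process $\mathbf Y=(Y_1,\dots,Y_n)$, where $Y_i=X_{i-1}-X_i$, has generator
$$\mathcal L_nF(\mathbf y)=\int[F(\mathbf y+ze_1)-F(\mathbf y)]\,\theta(dz)+\sum_{i=1}^n\int_0^{y_i}\big[F(\mathbf y+(y_i-z)(e_{i+1}-e_i))-F(\mathbf y)\big]\,\Lambda(y_i,dz),$$
with $e_{n+1}=0$.

**Assumption 2.1.** The function $H(s,r)=\log\Lambda(e^s,e^r)$ is $C^2$ on $\{r\le s\}$, with bounded second derivatives. There are constants $0<a\le b$ such that
$$\partial_sH\le0,\qquad \partial_sH+\partial_rH\ge a,\qquad \partial_rH\le b.$$

This assumption is in force throughout, and we put $\beta=a/b\in(0,1]$. The first inequality is monotonicity: a follower that is nearer to its predecessor gets within distance $z$ of it at least as fast. The inequalities imply that $a\le\partial_rH\le b$ and that
$$\lambda^a\Lambda(y,z)\le\Lambda(\lambda y,\lambda z)\le\lambda^b\Lambda(y,z),\qquad\lambda\ge1.\tag{2.1}$$
In particular, $g$ is an increasing bijection of $(0,\infty)$.

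**Example 2.2.** (a) *Uniform jumps.* Take $\Lambda(y,z)=g(y)z/y$. Assumption 2.1 holds if $a\le yg'(y)/g(y)\le1$ and $\log g(e^s)$ has a bounded continuous second derivative. This includes $g(y)=y^\gamma$ for $0<\gamma\le1$. The model of [3] is the case $g(y)=y$.

(b) *Power laws.* Take
$$\Lambda(y,z)=y^\gamma(z/y)^k,\qquad 0<\gamma\le k<\infty.\tag{2.2}$$
The jump rate is $y^\gamma$, and the fraction of the gap that remains after a jump has the Beta$(k,1)$ law. Here $a=\gamma$ and $b=k$.

## 3 Main Results

Let $\varepsilon_n=n^{1/p}(\log n)^{C_1}$, where $C_1$ is a sufficiently large constant. Note that $\varepsilon_n=o(n)$. Our first result describes the stationary flock.

**Theorem 3.1.** *There is an increasing bijection $u$ of $(0,\infty)$, depending only on $\Lambda$, with*
$$r^{1/(1+b)}\le u(rv)/u(v)\le r^{1/(1+a)},\qquad r\ge1,\ v>0,\tag{3.1}$$
*for which the following holds. For every $n$ the gap process has a unique stationary distribution $\pi_n$, and*
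$$\pi_n\Big(\max_{i\le n}|y_1+\dots+y_i-i\,u(v)|>\varepsilon_n\Big)\to0 .$$
*For the kernel (2.2), $u(v)=\kappa v^{1/(1+\gamma)}$ for some $\kappa\in(0,\infty)$.*

Let $P^t$ be the transition kernel of $\mathbf Y$, and define
$$d_n(\mathbf y,t)=\|P^t(\mathbf y,\cdot)-\pi_n\|_{\rm TV},\qquad d_n(t)=\sup_{\mathbf y\in\mathbb R_+^n}d_n(\mathbf y,t),\qquad t_{\rm mix}(\epsilon)=\inf\{t:d_n(t)\le\epsilon\}.$$
The following is our main result.

**Theorem 3.2.** *Let $t_n=n\,u(v)/v$. Then*
$$d_n(t_n-\varepsilon_n)\to1\qquad\text{and}\qquad d_n(t_n+\varepsilon_n)\to0 .$$
*In particular, $t_{\rm mix}(\epsilon)=n\,u(v)/v+O(\varepsilon_n)$ for every $\epsilon\in(0,1)$.*

Thus the cutoff time depends on the leader only through its mean speed.

For $\Lambda(y,z)=z$ and $\theta=\mathrm{Exp}(1)$, it is shown in [3, Theorem 3.3] that $\pi_n=\mathrm{Exp}(1)^{\otimes n}$. Theorem 3.1 then forces $\kappa=1$ for this kernel, and we obtain the following.

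**Corollary 3.3.** *For uniform jumps at a rate equal to the gap, and any $\theta$ as in Section 2, $t_{\rm mix}(\epsilon)=n/\sqrt v+O(\varepsilon_n)$.*

We next give the hydrodynamic limit. No particle is affected by those behind it, so we may take infinitely many followers. Let $J=u^{-1}$, extended by $J(q)=0$ for $q\le0$. On $Q=[0,\infty)^2$ consider the problem
$$\partial_tU=J(-\partial_xU),\qquad U(0,t)=vt,\qquad U(x,0)=U_0(x).\tag{3.2}$$
We say that $U$ is a viscosity subsolution if $\partial_t\psi\le J(-\partial_x\psi)$ at every interior local maximum of $U-\psi$, for every $\psi\in C^1$. Supersolutions satisfy the reverse inequality at interior local minima.

**Theorem 3.4.** *Let $X^{(n)}$ be systems with deterministic initial states and $X_0^{(n)}(0)=0$. Suppose that $n^{-1}X^{(n)}_{\lfloor nx\rfloor}(0)\to U_0(x)$ locally uniformly, with $U_0$ continuous. Then (3.2) has a unique continuous viscosity solution $U$, and*
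$$n^{-1}X^{(n)}_{\lfloor nx\rfloor}(nt)\to U(x,t)$$
*locally uniformly on $Q$, in probability.*

For power laws, this equation determines the mixing time from a given profile. Write $u=u(v)$, and set
$$E_0(y)=U_0(y)+uy,\qquad I(r)=\sup_{q\ge0}\big[(q-u)r+v-J(q)\big],\quad r\ge0 .$$

**Theorem 3.5.** *Assume (2.2). In the setting of Theorem 3.4, suppose that $U_0$ is Lipschitz and that $E_0$ does not vanish identically on $[0,\delta]$ for any $\delta>0$. Let $\mathbf y^{(n)}$ be the vector of the first $n$ initial gaps of $X^{(n)}$, and let*
$$T=\sup\Big\{t>0:\ \max_{0\le y\le1}\Big[E_0(y)-t\,I\Big(\frac{1-y}t\Big)\Big]\ge0\Big\}.$$
*Then $u/((1+\gamma)v)\le T\le u/v$. Moreover, $d_n(\mathbf y^{(n)},nt)$ tends to $1$ if $t<T$ and to $0$ if $t>T$.*

When $p=2$, the window in Theorem 3.2 is $n^{1/2+o(1)}$. Our last result shows that this exponent is optimal.

**Proposition 3.6.** *Assume (2.2) and let $\theta$ be Exponential. Then $t_{\rm mix}(1/4)-t_{\rm mix}(3/4)\ge c\sqrt n$ for all large $n$.*

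### 3.1 Organization

Section 4 constructs a monotone coupling and proves the barrier lemma. Section 5 establishes concentration of the stationary flock. Section 6 completes the proofs of Theorems 3.1 and 3.2. Theorem 3.4 is proved in Section 7, and the results for power laws in Section 8.

## 4 Coupling Construction

### 4.1 Random maps

For $\xi>0$, put $w=g^{-1}(\xi)$. Define $f_\xi(y)=y$ for all real $y\le w$. For $y>w$, let $f_\xi(y)$ be the unique $z\in(0,y)$ with $\Lambda(y,z)=\xi$.

The function $f_\xi$ is continuous. On $(w,\infty)$, implicit differentiation gives
$$\frac{d\log f_\xi}{d\log y}=-\frac{\partial_sH}{\partial_rH}\in[0,1-\beta].$$
Therefore $0\le f_\xi'\le1$, and
$$f_\xi(y')\le f_\xi(y)\le(y/y')^{1-\beta}f_\xi(y'),\qquad w\le y'\le y.\tag{4.1}$$
Taking $y'=w$ and using the arithmetic–geometric mean inequality, we get
$$y\wedge w\le f_\xi(y)\le\beta w+(1-\beta)y,\qquad y\ge0.\tag{4.2}$$
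Since $0\le f_\xi'\le1$, the map
$$\Phi_\xi(x',x)=x'-f_\xi(x'-x)$$
is nondecreasing in both variables on $\mathbb R^2$.

Let $N_1,N_2,\dots$ be independent Poisson processes of unit intensity on $\mathbb R\times(0,\infty)$. We call their points *marks*. A *solution* on a time interval is an ordered family of trajectories $X_0\ge X_1\ge\cdots$ with the following property. For $i\ge1$, the trajectory $X_i$ is a step function that changes only at marks $(t,\xi)\in N_i$, and at each such mark
$$X_i(t)=\Phi_\xi\big(X_{i-1}(t),X_i(t-)\big).\tag{4.3}$$

On a bounded time interval the gaps are bounded, so only finitely many marks of each $N_i$ act. A solution is therefore determined by its initial state and its leader $X_0$. When $X_0$ is an independent compound Poisson process, we obtain the system of Section 2.

We say that a solution has *gaps at most $K$* if $X_{i-1}(t)-X_i(t-)\le K$ for all $i\le n$ and all times under consideration.

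An *upper barrier* is a family $Z_0,Z_1,\dots$, not necessarily ordered, in which each $Z_i$ with $i\ge1$ is a step function that changes only at marks of $N_i$ and satisfies (4.3) with "$\ge$". A *lower barrier* satisfies (4.3) with "$\le$". The monotonicity of $\Phi_\xi$, and induction over $i$ and over jump times, give the following.

**Lemma 4.1.** *Let $X$ be a solution and $Z$ an upper barrier on $[s,s']$. If $X_0\le Z_0$ on $[s,s']$ and $X_i(s)\le Z_i(s)$ for all $i\le n$, then $X_i\le Z_i$ on $[s,s']$ for all $i\le n$. The reversed statement holds for lower barriers.*

### 4.2 A uniform bound on the lag

**Lemma 4.2.** *Let $0<\delta\le1$. There is a random variable $\Gamma_i(s,s+\delta)\ge0$, determined by the marks of $N_i$ in $(s,s+\delta]$, such that every solution satisfies*
$$X_i(s+\delta)\ge X_{i-1}(s)-\Gamma_i(s,s+\delta).$$
*Moreover, $\mathbb P(\Gamma_i(s,s+\delta)>y)\le Ce^{-c\delta y^a}$ for all $y\ge0$, with $c,C$ independent of $\delta$.*

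*Proof.* By monotonicity, we may freeze the predecessor at $X_{i-1}(s)$. Let $\Gamma_i$ be the supremum, over all initial gaps, of the resulting gap at time $s+\delta$. It suffices to prove the tail bound when $y\ge2$ and $\delta y^a\ge1$.

Put $\rho=1-\beta/2$ and $y_j=y\rho^{-j}$. Divide $(s,s+\delta]$ into intervals $I_1,I_2,\dots$, where $I_{j+1}$ precedes $I_j$ and $|I_j|$ is proportional to $\delta\rho^{aj/2}$. By (4.2), a mark with $w\le y_j/2$ turns any gap of size at most $y_j$ into one of size at most $y_{j-1}$.

If every $I_j$ contains such a mark, then $\Gamma_i\le y$. By (2.1), the probability that this fails is at most
$$\sum_{j\ge1}e^{-|I_j|g(y_j/2)}\le\sum_{j\ge1}\exp\big(-c\delta y^a\rho^{-aj/2}\big)\le Ce^{-c\delta y^a}.\qquad\square$$

Apply the lemma to the $n$ followers in turn, on consecutive intervals of length $1/n$, with $y=n^{2/a}$. With overwhelming probability, for every integer $|s|\le n^2$ and every solution on $[s,s+1]$,
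$$X_n(s+1)\ge X_0(s)-n^{1+2/a}.\tag{4.4}$$

### 4.3 The stationary flock

Let $\varphi$ be a trajectory on $\mathbb R$. Start a follower of $\varphi$ at position $\varphi(s)$ at time $s$, and drive it by $N_i$. As $s\downarrow-\infty$ its trajectory decreases, and Lemma 4.2 keeps it locally bounded. Call the limit $\mathcal T_i\varphi$.

By continuity of the maps $\Phi_\xi$, the limit is a follower of $\varphi$ on all of $\mathbb R$. The operator $\mathcal T_i$ is monotone. It commutes with the addition of constants, and with joint time shifts of $\varphi$ and $N_i$. Lemma 4.2 gives
$$\varphi(t-2)-\Gamma_i(\lfloor t\rfloor-1,\lfloor t\rfloor)\le\mathcal T_i\varphi(t)\le\varphi(t).\tag{4.5}$$

We use two solutions built in this way.

* The *stationary flock* $X^*$. Its leader is a two-sided compound Poisson process with $X_0^*(0)=0$, independent of the marks, and $X_i^*=\mathcal T_iX_{i-1}^*$.
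* The flock $S^v$ behind a leader of constant speed. Here $S_0^v(t)=vt$ and $S_i^v=\mathcal T_iS_{i-1}^v$.

The gap process of $X^*$ is stationary, and its value at time $0$ depends only on the past. The law of that value is therefore a stationary distribution. We denote it by $\pi_n$. Uniqueness is proved in Section 6.

### 4.4 The barrier

The next lemma is deterministic. It exploits the strict sublinearity in (4.1): a solution whose gaps have been compressed moves faster than the dynamics require.

**Lemma 4.3.** *Let $X$ be a solution on $[s,s']$ with gaps at most $K$, and put $L=K/(\beta\log2)$. Let $X'$ be another solution on $[s,s']$. For $i\le n$ and $t\in[s,s']$, write $\Delta=X_i(t)-X_0(s)$.*

(i) *If $X_0'\le X_0$ on $[s,s']$, then $X_i'(t)\le X_i(t)+Le^{-\Delta/L}$.*

(ii) *If $X_0'\ge X_0$ on $[s,s']$ and $X_n'(s)\ge X_0(s)-D$ for some $D>0$, then $X_i'(t)\ge X_i(t)-De^{-\Delta/L}$.*

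*Proof.* We may assume that $X_0(s)=0$. In each part we show that $Z_i=\Psi(X_i)$ is a barrier, for a suitable increasing function $\Psi$.

Fix a mark $(t,\xi)\in N_i$ and drop the subscript $\xi$. Write
$$x'=X_{i-1}(t),\qquad x=X_i(t-),\qquad y=x'-x\le K,\qquad \hat x=X_i(t)=x'-f(y).$$
There is nothing to check if $y=0$. Otherwise, let $\alpha$ and $\hat\alpha$ be the averages of $\Psi'$ over $[x,x']$ and $[\hat x,x']$ respectively. Then
$$\Phi(\Psi(x'),\Psi(x))=\Psi(x')-f(\alpha y),\qquad\Psi(\hat x)=\Psi(x')-\hat\alpha f(y).\tag{4.6}$$
We will use the following observation. If the logarithm of a positive function is $L^{-1}$-Lipschitz, then its averages over these two intervals differ by a factor of at most $e^{K/L}=2^\beta$.

(i) Take $\Psi(x)=L\log(1+e^{x/L})$. The observation applies to both $\Psi'$ and $1-\Psi'$. Hence
$$\hat\alpha\le2^\beta\alpha,\qquad 1-\hat\alpha\ge2^{-\beta}(1-\alpha).$$
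We claim that $\hat\alpha\le\alpha^{1-\beta}$. For $\alpha\le1/2$ this follows from the first inequality. For $\alpha\ge1/2$, concavity gives
$$\frac{1-\alpha^{1-\beta}}{1-\alpha}\le2-2^\beta\le2^{-\beta},$$
and the claim follows from the second inequality.

If $\alpha y\le w$, then $\Phi(\Psi(x'),\Psi(x))=\Psi(x)\le\Psi(\hat x)$. If $\alpha y>w$, then (4.1) gives
$$f(\alpha y)\ge\alpha^{1-\beta}f(y)\ge\hat\alpha f(y).$$
By (4.6), $Z$ is an upper barrier.

Since $\Psi(x)\ge x\vee0$, we have $X'_0\le Z_0$ and $X_i'(s)\le0\le Z_i(s)$. Lemma 4.1 gives $X'\le Z$. Finally, $\Psi(x)\le x+Le^{-x/L}$.

(ii) Take $\Psi(x)=x-De^{-x/L}$. Now $\alpha>1$, and the observation applies to $\Psi'-1$. Since $1-\beta\le2^{-\beta}$,
$$\alpha^{1-\beta}\le1+(1-\beta)(\alpha-1)\le1+2^{-\beta}(\alpha-1)\le\hat\alpha .$$
If $y\le w$, then $\Psi(\hat x)=\Psi(x)\le\Phi(\Psi(x'),\Psi(x))$. If $y>w$, then (4.1) gives $f(\alpha y)\le\alpha^{1-\beta}f(y)\le\hat\alpha f(y)$. Thus $Z$ is a lower barrier.

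We have $Z_0\le X_0'$ and $Z_i(s)\le\Psi(0)=-D\le X_i'(s)$. Lemma 4.1 completes the proof. $\square$

## 5 Concentration of the Stationary Flock

In this section $v>0$ is arbitrary and fixed. Put
$$h=(\log n)^{2/a},\qquad R=R_n=\sqrt n\,h(\log n)^2,\qquad W=\lceil nh\log n\rceil .$$

### 5.1 A nearly linear solution

**Lemma 5.1.** *There are numbers $\ell_0,\dots,\ell_n$, depending on $n$, with $\ell_0=0$ and $0\le\ell_i-\ell_{i-1}\le(1+v)h$, for which the following holds. With overwhelming probability, there is a solution $X^\circ$ on $[-n^2,n^2]$ with $X_0^\circ(t)=vt$ and*
$$|X_i^\circ(t)-vt+\ell_i|\le R\qquad\text{for all }i\le n,\ |t|\le n^2 .$$

*Proof.* Define the diagonal shift $\sigma\varphi(t)=\varphi(t-h)-h$ and the truncated operator
$$\widetilde{\mathcal T}_i\varphi=\max(\mathcal T_i\varphi,\sigma\varphi).$$
This operator is monotone, and for every realization of the marks,
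$$\sigma\varphi\le\widetilde{\mathcal T}_i\varphi\le\varphi.\tag{5.1}$$
Let $X_0^\circ(t)=vt$ and $X_i^\circ=\widetilde{\mathcal T}_iX_{i-1}^\circ$.

By Lemma 4.2, with overwhelming probability $\Gamma_i(m-1,m)\le h$ for all $i\le n$ and all integers $|m|\le n^2$. On this event, (4.5) shows that the truncation is inactive on $[-n^2,n^2]$ once $h\ge2$. So $X^\circ$ is a solution on that interval.

For $z\in\mathbb R$, let
$$\tau_z(\varphi)=\min\{t:\ t+\varphi(t)\ge z\}.$$
This functional is nonincreasing in $\varphi$, and $\tau_z(\sigma\varphi)=\tau_z(\varphi)+h$. Fix $i$ and $z$. For $k\le i$, set
$$G_k(\varphi)=\mathbb E\,\tau_z\big(\widetilde{\mathcal T}_i\cdots\widetilde{\mathcal T}_{k+1}\varphi\big).$$
Then $G_k$ is nonincreasing. The marks are stationary in time, so $G_k(\sigma\varphi)=G_k(\varphi)+h$. By (5.1),
$$\mathbb E\big[\tau_z(X_i^\circ)\,\big|\,N_1,\dots,N_k\big]=G_k(X_k^\circ)\in\big[G_k(X_{k-1}^\circ),\ G_k(X_{k-1}^\circ)+h\big].$$
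This interval is determined by $N_1,\dots,N_{k-1}$. With $r=\sqrt n\,h\log n$, the Azuma–Hoeffding inequality gives
$$\mathbb P\big(|\tau_z(X_i^\circ)-\mathbb E\tau_z(X_i^\circ)|>r\big)\le2e^{-2(\log n)^2}.\tag{5.2}$$

For each $s$, the trajectory $X_i^\circ(\cdot+s)-vs$ has the law of $X_i^\circ$. It follows that
$$\mathbb E\tau_z(X_i^\circ)=\frac{z+\ell_i}{1+v},\qquad\text{where }\ \ell_i=(1+v)\,\mathbb E\tau_0(X_i^\circ).$$
The bounds on $\ell_i-\ell_{i-1}$ follow from (5.1).

Take a union bound in (5.2) over $i\le n$ and integers $|z|\le n^3$. Note that $t+X_i^\circ(t)\ge z$ if and only if $\tau_z(X_i^\circ)\le t$. Apply this with $z=\lfloor(1+v)(t-r)-\ell_i\rfloor$ and with $z=\lfloor(1+v)(t+r)-\ell_i\rfloor+1$. We obtain
$$|X_i^\circ(t)-vt+\ell_i|\le(1+v)r+1\le R$$
for all $|t|\le n^2$, when $n$ is large. $\square$

The barrier now transfers this estimate to every solution with a nearly linear leader.

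**Lemma 5.2.** *The following holds with overwhelming probability, simultaneously for all choices. Let $[s,s']\subset[-n^2,n^2]$ with $s$ an integer, let $x\in\mathbb R$, and let $A\ge0$. If a solution $X$ satisfies $|X_0(t)-vt-x|\le A$ on $[s,s']$, then*
$$|X_i(t)-vt-x+\ell_i|\le A+R+1\qquad\text{for all }i\le n,\ t\in[s+W,s'] .$$

*Proof.* Work on the events of Lemma 5.1 and (4.4). The solutions $X^\circ+x+A$ and $X^\circ+x-A$ have gaps at most $3R$. On $[s+1,s']$, compare $X$ with the first by Lemma 4.3(i) and with the second by Lemma 4.3(ii). By (4.4), we may take $D=v+n^{1+2/a}$.

For $t\ge s+W$ and large $n$,
$$\Delta=X_i^\circ(t)-v(s+1)\ge v(W-1)-(1+v)nh-R\ge n .$$
Since $L=O(R)$, both error terms in Lemma 4.3 are at most one. $\square$

### 5.2 The average gap

**Proposition 5.3.** *There is $u(v)\in(0,\infty)$ such that $\max_{i\le n}|\ell_i-iu(v)|\le CR_n$. With overwhelming probability,*
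$$|S_i^v(t)-vt+iu(v)|\le CR_n\qquad\text{for all }i\le n,\ 0\le t\le n^2.\tag{5.3}$$
*The function $u$ satisfies (3.1). Under (2.2) it has the form $\kappa v^{1/(1+\gamma)}$.*

*Proof.* *Step 1: existence.* Let $m_i=-\mathbb ES_i^v(0)$. Lemma 4.2 gives
$$0\le-S_i^v(0)\le vi+\sum_{k=1}^i\Gamma_k(k-i-1,k-i).$$
Hence $\mathbb ES_i^v(0)^2\le Cn^2$ for $i\le n$. By Lemma 5.2, with overwhelming probability,
$$|S_i^v(t)-vt+\ell_i|\le R+1\qquad\text{for all }i\le n,\ t\in[-n^2+W,n^2].\tag{5.4}$$
The Cauchy–Schwarz inequality then gives $|m_i-\ell_i|\le R+2$ for large $n$.

Let $i+j=n$. Regard $S_i^v$ as a leader, and apply Lemma 5.2 to the marks $N_{i+1},N_{i+2},\dots$, with $x=-\ell_i$ and $A=R+1$. With overwhelming probability,
$$|S_n^v(0)+\ell_i+\ell_j|\le2R+2.$$
Comparison with (5.4) shows that $|\ell_n-\ell_i-\ell_j|\le3R+3$. Consequently,
$$|m_{i+j}-m_i-m_j|\le CR_{i+j}\qquad\text{for all }i,j\ge1.\tag{5.5}$$

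Since $\sum_{k\ge1}2^{-k}R_{2^ki}\le CR_{2i}$, the limit $M_i=\lim_k2^{-k}m_{2^ki}$ exists and satisfies $|M_i-m_i|\le CR_{2i}$. By (5.5), $M_{i+j}=M_i+M_j$. Thus $M_i=iu(v)$ for some finite $u(v)\ge0$. This proves the bound on $\ell_i$, and (5.3) follows from (5.4).

*Step 2: positivity.* Fix $\epsilon>0$ and suppose that $S_n^v(0)>-\epsilon n$. At time $-\epsilon n/v$, all particles are at or behind $-\epsilon n$. Consider the last jump of particle $n$ before time $0$, then the last jump of particle $n-1$ before that jump, and so on.

By (4.2), a jump at a mark $\xi$ leaves a gap of at least $g^{-1}(\xi)$. We therefore obtain marks $(s_k,\xi_k)\in N_k$ with
$$-\epsilon n/v<s_1<\dots<s_n\le0,\qquad\sum_{k=1}^ng^{-1}(\xi_k)\le\epsilon n .$$
The expected number of such sequences is at most
$$\frac{(\epsilon n/v)^n}{n!}\,e^{\epsilon n}\Big(\int_0^\infty e^{-g^{-1}(\xi)}\,d\xi\Big)^n\le(C\epsilon e^\epsilon)^n .$$
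This tends to zero when $\epsilon$ is small. By (5.3), $u(v)>0$.

*Step 3: scaling.* Let $\lambda\ge1$ and $\mu>0$. The family $\lambda S^v(\mu\,\cdot)$ is the flock behind a leader of speed $\lambda\mu v$ for the kernel
$$\Lambda'(y,z)=\mu\Lambda(y/\lambda,z/\lambda).$$
It is driven by the marks $(t/\mu,\mu\xi)$, which again have unit intensity.

Decreasing the kernel increases each $f_\xi$, and hence decreases all positions. By (2.1), $\Lambda'\le\Lambda$ when $\mu=\lambda^a$, and $\Lambda'\ge\Lambda$ when $\mu=\lambda^b$. Therefore
$$u(\lambda^{1+a}v)\le\lambda u(v)\le u(\lambda^{1+b}v).$$
This is (3.1), and it shows that $u$ is an increasing continuous bijection. Under (2.2), the choice $\mu=\lambda^\gamma$ gives $\Lambda'=\Lambda$, so $u(\lambda^{1+\gamma}v)=\lambda u(v)$. $\square$

Let $A_n=n^{1/p}(\log n)^{C_0}$, with $C_0$ so large that $R_n+W^{1/p}=o(A_n)$. We take $C_1=C_0+3$ in the definition of $\varepsilon_n$.

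**Corollary 5.4.** *For each fixed $M$, with high probability,*
$$|X_i^*(t)-vt+iu(v)|\le A_n\qquad\text{for all }i\le n,\ 0\le t\le Mn.\tag{5.6}$$
*On this event, for large $n$, the solution $X^*$ has gaps at most $3A_n$ on $[0,Mn]$.*

*Proof.* The process $X_0^*(t)-vt$ has centred, independent, stationary increments with a finite $p$-th moment. The Doob and von Bahr–Esseen inequalities give
$$\mathbb E\sup_{-W\le t\le Mn}|X_0^*(t)-vt|^p\le CW .$$
So with high probability the supremum is at most $A_n/2$. Apply Lemma 5.2 with $s=-W$, and then Proposition 5.3. $\square$

## 6 Mixing Time

Write $u=u(v)$. For $\mathbf y\in\mathbb R_+^n$, let $X^{\mathbf y}$ be the solution on $[0,\infty)$ with initial gaps $\mathbf y$ and leader $X_0^*$. It uses the same marks as $X^*$.

### 6.1 Lower bound

Start from $\mathbf y=\mathbf 0$, and let $t=t_n-3A_n/v$. Since $X_n^{\mathbf 0}(t)\ge0$, with high probability the total length of the flock at time $t$ is at most
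$$X_0^*(t)\le vt+A_n=nu-2A_n .$$
By (5.6) at time $0$, the total length under $\pi_n$ is at least $nu-A_n$ with high probability. Thus $d_n(t)\to1$. As $d_n$ is nonincreasing, $d_n(t_n-\varepsilon_n)\to1$.

### 6.2 From closeness to coalescence

**Lemma 6.1.** *Let $0\le s_n=O(n)$, and let $\delta_n>0$ decay faster than every power of $n$. Then, uniformly in $\mathbf y$,*
$$d_n\big(\mathbf y,\,s_n+3A_n/v\big)\le\mathbb P\Big(\max_{i\le n}|X_i^{\mathbf y}(s_n)-X_i^*(s_n)|>\delta_n\Big)+o(1).$$

*Proof.* Put $\varrho(y,z)=\partial_z\Lambda(y,z)$, which equals $z^{-1}\Lambda\,\partial_rH$. By Assumption 2.1, $\log\varrho$ is a Lipschitz function of $(\log y,\log z)$. A follower at $x$ with predecessor at $x'$ lands in $d\zeta$ at rate
$$\varrho(x'-x,\,x'-\zeta)\,\mathbf 1_{\{x<\zeta<x'\}}\,d\zeta .$$

Suppose that $x'-x\le n$, and move each of $x$ and $x'$ by at most $\delta_n$. We compare the two landing intensities. Put $\eta=\sqrt{\delta_n}$. On the interval $(x+\delta_n,x'-\eta)$, their ratio is $1+O(\eta)$.

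In either system, a landing outside this interval leaves a gap of at most $2\eta$, or comes from a jump of size at most $2\delta_n$. Landings of the first kind occur at rate at most $g(2\eta)$, because $\partial_sH\le0$. When the gap $y$ exceeds $2\eta$, landings of the second kind occur at rate at most
$$g(y)\big(1-(1-2\delta_n/y)^b\big)\le C\eta n^b .$$
Hence the $L^1$ distance between the two intensities is at most $C(\eta n^b+\eta^a)$.

From time $s_n$ onward we change the coupling. The leaders continue to move together. The two copies of follower $i$ jump to a common point with intensity equal to the minimum of their two landing intensities. Each copy jumps alone with its remaining intensity. Both marginal laws are unchanged, so (5.6) still holds with high probability for the stationary copy.

Suppose that the positions differ by at most $\delta_n$ at time $s_n$. They continue to do so until the first lone jump. Up to that time, and while the stationary gaps are at most $n$, lone jumps occur at total rate at most $Cn(\eta n^b+\eta^a)$. The probability of a lone jump by time $s_n+3A_n/v$ is therefore $o(1)$.

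By (5.6), every follower in the stationary copy moves during $(s_n,s_n+3A_n/v]$. If there is no lone jump, all pairs of followers coincide at the end of this interval. $\square$

### 6.3 Upper bound

Let $s_n=t_n+A_n(\log n)^2$. Work on the event that (4.4) and (5.6) hold, with $M>u/v$. This event has high probability and does not depend on $\mathbf y$.

Apply both parts of Lemma 4.3 on $[1,s_n]$, with
$$X=X^*,\qquad X'=X^{\mathbf y},\qquad K=3A_n,\qquad D=v+A_n+n^{1+2/a}.$$
For every $i\le n$ and large $n$,
$$\Delta=X_i^*(s_n)-X_0^*(1)\ge vs_n-nu-v-2A_n\ge\tfrac v2A_n(\log n)^2 .$$
Consequently,
$$\sup_{\mathbf y}\max_{i\le n}|X_i^{\mathbf y}(s_n)-X_i^*(s_n)|\le n^Ce^{-c(\log n)^2}.$$
Lemma 6.1 gives $d_n(s_n+3A_n/v)\to0$. Hence $d_n(t_n+\varepsilon_n)\to0$.

### 6.4 Proofs of Theorems 3.1 and 3.2

For large $n$, Section 6.3 provides a time $t$ with $d_n(t)<1/2$. The first $k$ gaps form a Markov process, and $\pi_k$ is the corresponding marginal of $\pi_n$. So $d_k(t)<1/2$ for every $k\le n$.

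It follows that, for each system size, some $P^t$ is a strict contraction in total variation. The stationary distribution is therefore unique. The rest of Theorem 3.1 follows from Proposition 5.3 and from (5.6) at time $0$. Sections 6.1 and 6.3 prove Theorem 3.2. $\square$

## 7 Hydrodynamic Limit

We first record the comparison principle for (3.2).

**Lemma 7.1.** *Let $V_1$ be an upper semicontinuous subsolution and $V_2$ a lower semicontinuous supersolution, both locally bounded on $Q$. If $V_1\le V_2$ on $\partial Q$, then $V_1\le V_2$ on $Q$.*

*Proof.* Suppose not. Put $\phi(x,t)=\eta/(M-x)+\eta/(M-t)$. For suitable $M,\eta>0$, the function $V_1-V_2-\phi$ has a positive maximum on $[0,M)^2$. Maximize
$$V_1(z)-V_2(z')-\phi(z)-|z-z'|^2/(2\delta)$$
over $z\in[0,M)^2$ and $z'\in[0,M]^2$.

As $\delta\to0$, the maximizers accumulate at maximum points of $V_1-V_2-\phi$. They are therefore interior for small $\delta$. Write $(r_1,r_2)=(z-z')/\delta$. The two viscosity inequalities and the monotonicity of $J$ give
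$$r_2+\partial_t\phi\le J(-r_1-\partial_x\phi)\le J(-r_1)\le r_2 .$$
This contradicts $\partial_t\phi>0$. $\square$

### 7.1 Proof of Theorem 3.4

Construct all the systems with the same leader and the same marks, and put $U^n(x,t)=n^{-1}X^{(n)}_{\lfloor nx\rfloor}(nt)$. By the law of large numbers, (5.3) and the Borel–Cantelli lemma, the following limits hold almost surely, locally uniformly:
$$U^n(0,t)\to vt,\qquad n^{-1}S^{v'}_{\lfloor nx\rfloor}(nt)\to v't-u(v')x\quad\text{for all rational }v'>0 .$$
Fix such a realization. A *plane* is a function $P(x,t)=z+v't-u(v')x$ with $z\in\mathbb R$ and rational $v'>0$. Lemma 4.1, applied to translates of $S^{v'}$, gives the following property.

**(C)** If $U^n\le P+o(1)$ uniformly on the sides $\{x=x_1\}$ and $\{t=t_1\}$ of a rectangle $[x_1,x_2]\times[t_1,t_2]\subset Q$, then the same holds uniformly on the rectangle. The analogous statement holds for lower bounds.

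Define the relaxed limit
$$\overline U(z)=\limsup_{n\to\infty,\ z'\to z}U^n(z'),$$
and define $\underline U$ in the same way with $\liminf$. Both are nonincreasing in $x$ and nondecreasing in $t$, and
$$U_0(x)\le\underline U(x,t)\le\overline U(x,t)\le vt.$$

*Values at $x=0$.* Let $0<s<t_0$. On $[0,1]\times[s,t_0]$, take $P=vs+v'(t-t_0)-u(v')x$. On the side $x=0$ we have $P\le vs$. On the side $t=s$ we have $P\le U_0(1)$ if $v'$ is large. By (C),
$$U^n(x,t_0)\ge vs-u(v')x-o(1).$$
Thus $\underline U(0,t)\ge vs$ whenever $t>t_0>s$. Hence $\underline U(0,t)=\overline U(0,t)=vt$.

*Values at $t=0$.* Let $0<x_1<x_2$. On $[x_1,x_2]\times[0,1]$, take $P=U_0(x_1)+v't-u(v')(x-x_2)$. On the side $t=0$ we have $P\ge U_0$. On the side $x=x_1$ we have $P\ge v$ if $v'$ is large. By (C),
$$U^n(x_2,t)\le U_0(x_1)+v't+o(1).$$
Thus $\overline U(x,0)\le U_0(x_1)$ whenever $x>x_2>x_1$. Hence $\overline U(x,0)=\underline U(x,0)=U_0(x)$.

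*The equation.* Suppose that $\overline U-\psi$ has a local maximum, equal to zero, at an interior point $(x_0,t_0)$. Let $r=\partial_t\psi$ and $q=-\partial_x\psi$ at that point. Suppose that $r>J(q)$. Choose a rational $v'\in(J(q),r)$, so that $u(v')>q$.

Let $P$ be the plane of speed $v'$ that agrees with $\psi$ at $(x_0,t_0)$. Consider the rectangle $[x_0-\rho,x_0+\rho^2]\times[t_0-\rho,t_0+\rho^2]$. On its sides $x=x_0-\rho$ and $t=t_0-\rho$, for small $\rho$,
$$P-\psi=(r-v')(t_0-t)+(u(v')-q)(x_0-x)+o(\rho)\ge c\rho .$$
By compactness, $U^n\le P-c\rho+o(1)$ on these sides. Property (C) gives $\overline U(x_0,t_0)\le P(x_0,t_0)-c\rho$, which is a contradiction. So $\overline U$ is a subsolution.

At a local minimum of $\underline U-\psi$, monotonicity in $t$ forces $r\ge0$. If $r<J(q)$, choose a rational $v'\in(r,J(q))$ and reverse the inequalities above. This shows that $\underline U$ is a supersolution.

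Lemma 7.1 now gives $\overline U=\underline U$. The common value is a continuous solution of (3.2), and $U^n$ converges to it locally uniformly. Uniqueness also follows from Lemma 7.1. $\square$

## 8 Power Law Rates

In this section we assume (2.2). Then $\beta=\gamma/k$, and
$$f_\xi(y)=w^\beta y^{1-\beta}\quad(y\ge w),\qquad J(q)=(q/\kappa)^{1+\gamma}\quad(q\ge0).$$
Each $f_\xi$ is concave on $\mathbb R$, so each $\Phi_\xi$ is convex on $\mathbb R^2$.

Write $u=u(v)$ and $c_*=J'(u)=(1+\gamma)v/u$. The function $I$ is nonnegative, strictly convex and $C^1$. It vanishes only at $c_*$, and $I'(0)=-u$.

### 8.1 Superposition of solutions

**Lemma 8.1.** *Let $X^0,\dots,X^m$ be solutions with gaps at most $K$, and put $L=K/\beta$. Then*
$$\overline X_i=L\log\sum_{j=0}^me^{X_i^j/L}$$
*is an upper barrier. For every $B>0$, the family $Z=X^0-B(\overline X-X^0)$ is a lower barrier.*

*Proof.* Fix a mark and drop the subscript $\xi$. For $r=e^{-y/L}$ with $0\le y\le K$, let $\chi(r)=e^{-f(y)/L}$. Then
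$$e^{\Phi(x',x)/L}=e^{x'/L}\chi\big(e^{x/L}/e^{x'/L}\big),\qquad\chi'(r)=f'(y)\,e^{(y-f(y))/L}.$$

The expression for $\chi'$ equals $1$ for $y<w$ and drops to $1-\beta$ at $y=w$. For $y>w$, it either vanishes identically (when $\beta=1$) or has logarithmic derivative in $y$ equal to
$$-\beta/y+(1-f'(y))/L\le0 .$$
So $\chi'$ is nondecreasing in $r$, and $\chi$ is convex.

It follows that $(z',z)\mapsto z'\chi(z/z')$ is subadditive on the convex cone $\{e^{-K/L}\le z/z'\le1,\ z'>0\}$. Summing (4.3) over $j$ in exponential coordinates proves the first claim.

For the second claim, note that $X^0=(Z+B\overline X)/(1+B)$. At a mark of $N_i$, convexity of $\Phi$ and the first claim give
$$(1+B)X_i^0(t)\le\Phi\big(Z_{i-1}(t),Z_i(t-)\big)+B\overline X_i(t).$$
This says that $Z_i(t)\le\Phi(Z_{i-1}(t),Z_i(t-))$. $\square$

### 8.2 Proof of Theorem 3.5

Let
$$F(t)=\max_{0\le y\le1}\big[E_0(y)-tI((1-y)/t)\big].$$
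The choice $y=0$ gives $F(1/c_*)\ge0$. The choice $q=0$ in the definition of $I$, together with $U_0\le0$, gives $F(t)\le u-vt$. Hence $1/c_*\le T\le u/v$. Since $I$ is strictly decreasing on $[0,c_*]$, the continuous function $F$ is strictly decreasing on $[1/c_*,\infty)$.

*Upper bound.* Fix $t>T$, and choose $\eta>0$ with $F(t)+2\eta<0$. For $y\in[0,1]$ we have $(1-y)/t<c_*$. The supremum defining $I((1-y)/t)$ can therefore be approached within $\eta/t$ by some $q_y\in(0,u)$. Set
$$P_y(x,s)=U_0(y)+\eta+J(q_y)s-q_y(x-y).$$
Then $P_y(1,t)-(vt-u)\le F(t)+2\eta<0$. Since $q_y<u$, it follows that
$$P_y(x,t)-(vt-ux)\le F(t)+2\eta<0\qquad\text{for all }x\in[0,1].\tag{8.1}$$

We also have $P_y(y,0)>U_0(y)$. By compactness, there are points $y_1=0,y_2,\dots,y_m$ such that $\max_jP_{y_j}(x,0)>U_0(x)$ on $[0,1]$. Note that $P_0(x,0)\ge\eta-ux$.

Apply Lemma 8.1 on $[0,nt]$ with $K=3A_n$ and
$$X^0=X^*,\qquad X^j=S^{J(q_{y_j})}+nP_{y_j}(0,0)\quad(1\le j\le m).$$
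By (5.3) and (5.6), with high probability these solutions have gaps at most $K$, and for all $i\le n$,
$$\overline X_i(0)\ge X_i^{\mathbf y^{(n)}}(0),\qquad\overline X_i(0)-X_i^*(0)\ge\eta n/2 .$$

Choose $B$ with $B\eta/2>1+|U_0(1)|$. Then $Z_i(0)\le X_i^{\mathbf y^{(n)}}(0)$ for all $i\le n$ and large $n$. Also $Z_0\le X_0^*\le\overline X_0$ at all times. Lemma 4.1 gives $Z\le X^{\mathbf y^{(n)}}\le\overline X$.

By (8.1), (5.3) and (5.6), with high probability $X_i^j(nt)\le X_i^*(nt)-cn$ for all $i\le n$ and $j\ge1$. Therefore
$$\max_{i\le n}\big|X_i^{\mathbf y^{(n)}}(nt)-X_i^*(nt)\big|\le CA_ne^{-cn/A_n}.$$
Lemma 6.1 gives $d_n(\mathbf y^{(n)},nt+3A_n/v)\to0$. Since $t>T$ was arbitrary and $A_n=o(n)$, the upper bound follows.

*Lower bound.* We use the Hopf–Lax formula [4]. If $J$ is convex on $\mathbb R$ with Legendre transform $J^*$, and $U_0$ is Lipschitz on $\mathbb R$, then
$$\sup_y\big[U_0(y)-tJ^*((x-y)/t)\big]$$
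is a continuous viscosity solution of $\partial_tU=J(-\partial_xU)$ with initial datum $U_0$.

Extend $U_0$ by $U_0(y)=-uy$ for $y<0$, so that $E_0=0$ there. The resulting solution equals $vt$ at $x=0$. By uniqueness, its restriction to $Q$ is the function $U$ of Theorem 3.4. Thus
$$E(x,t):=U(x,t)-vt+ux=\max_{y\le x}\big[E_0(y)-tI((x-y)/t)\big].$$

Suppose that $E(x,t)\ne0$ for some $x\in[0,1]$. By Theorem 3.4, the statistic $n^{-1}\sum_{i\le nx}Y_i(nt)$ converges in probability to $ux-E(x,t)$. Under $\pi_n$ it converges to $ux$. Hence $d_n(\mathbf y^{(n)},nt)\to1$. The distance is nonincreasing in time, so it suffices to find such an $x$ for all $t<T$ close to $T$.

If $T>1/c_*$, then $E(1,t)\ge F(t)>0$ for all $t\in[1/c_*,T)$, as required.

If $T=1/c_*$, let $0<t<T$ and suppose that $E(\cdot,t)=0$ on $[0,1]$. Fix $x\in(c_*t,1)$ and a maximizer $y$ in the formula for $E(x,t)$. The function
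$$x'\mapsto E_0(y)-tI((x'-y)/t),\qquad x'\ge y,$$
is nonpositive near $x$ and vanishes at $x$. Since $I'(0)<0$, we must have $y<x$. The derivative at $x$ then vanishes, so $y=x-c_*t$ and $E_0(y)=0$. Thus $E_0$ vanishes on $[0,1-c_*t]$, contrary to the hypothesis. $\square$

### 8.3 Proof of Proposition 3.6

Let $\lambda\in[1,2]$. The process $\lambda\mathbf Y(\lambda^\gamma\,\cdot)$ is a gap process with the same kernel $\Lambda$. Its leader jumps at rate $\lambda^\gamma$, with Exponential jumps of mean $\lambda v$. Denote its transition kernel by $\widehat P^t$.

The relative entropy between the laws of the two leaders on $[0,t]$ is at most $C(\lambda-1)^2t$. By Pinsker's inequality,
$$\sup_{\mathbf y}\|\widehat P^t(\mathbf y,\cdot)-P^t(\mathbf y,\cdot)\|_{\rm TV}\le C(\lambda-1)\sqrt t.\tag{8.2}$$

Fix $s>0$. For $t\in[t_n/2,2t_n]$, choose $\lambda$ so that $\lambda^\gamma t=t+s\sqrt n$. Then $\lambda-1\le Cs/\sqrt n$. By Theorem 3.2, both $P^{2t_n}(\mathbf 0,\cdot)$ and $P^{2\lambda^\gamma t_n}(\mathbf 0,\cdot)$ are within $o(1)$ of $\pi_n$. Total variation distance is invariant under dilations, so (8.2) gives
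$$\begin{aligned}d_n(t+s\sqrt n)&=\sup_{\mathbf y}\|\widehat P^t(\mathbf y,\cdot)-\widehat P^{2t_n}(\mathbf 0,\cdot)\|_{\rm TV}+o(1)\\&\ge\sup_{\mathbf y}\|P^t(\mathbf y,\cdot)-P^{2t_n}(\mathbf 0,\cdot)\|_{\rm TV}-Cs-o(1)\\&\ge d_n(t)-Cs-o(1).\end{aligned}$$
Take $t=t_{\rm mix}(3/4)-1$ and $s=1/(4C)$. Then $d_n(t+s\sqrt n)>1/4$ for large $n$, which proves the proposition. $\square$

## References

[1] D. Aldous and P. Diaconis. Hammersley's interacting particle process and longest increasing subsequences. *Probab. Theory Related Fields* 103, 1995.

[2] C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada. Euler hydrodynamics of one-dimensional attractive particle systems. *Ann. Probab.* 34, 2006.

[3] S. Banerjee, A. Budhiraja and D. Imon. Long time asymptotics for the stochastic follow-the-leader system. arXiv:2601.02501, 2026.

[4] M. Bardi and L. C. Evans. On Hopf's formulas for solutions of Hamilton–Jacobi equations. *Nonlinear Anal.* 8, 1984.

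[5] G. Barles and P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.* 4, 1991.

[6] P. Cardaliaguet and N. Forcadel. From heterogeneous microscopic traffic flow models to macroscopic models. arXiv:1907.02310, 2019.

[7] D. Elboim and D. Schmid. Mixing times and cutoff for the TASEP in the high and low density phase. *Probab. Math. Phys.* 5, 2024.

[8] M. R. Evans, S. N. Majumdar and R. K. P. Zia. Factorized steady states in mass transport models. *J. Phys. A* 37, 2004.

[9] N. Gantert, E. Nestoridi and D. Schmid. Mixing times for the simple exclusion process with open boundaries. *Ann. Appl. Probab.* 33, 2023.

[10] D. C. Gazis, R. Herman and R. W. Rothery. Nonlinear follow-the-leader models of traffic flow. *Oper. Res.* 9, 1961.

[11] J. Hermon, G. Kozma and J. Salez. Universality of cutoff for the exclusion process. arXiv:2609.31187, 2026.

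[12] H. Kesten. On the speed of convergence in first-passage percolation. *Ann. Appl. Probab.* 3, 1993.

[13] J. Krug and J. García. Asymmetric particle systems on $\mathbb R$. *J. Stat. Phys.* 99, 2000.

[14] C. Labbé and H. Lacoin. Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling. *Ann. Probab.* 47, 2019.

[15] C. Labbé and E. Petit. Hydrodynamic limit and cutoff for the biased adjacent walk on the simplex. *Ann. Inst. Henri Poincaré Probab. Stat.*, 2025.

[16] J. Mairesse and B. Prabhakar. The existence of fixed points for the $\cdot/GI/1$ queue. *Ann. Probab.* 31, 2003.

[17] G. O. Roberts and J. S. Rosenthal. One-shot coupling for certain stochastic recursive sequences. *Stochastic Process. Appl.* 99, 2002.

[18] D. H. Sattinger. On the stability of waves of nonlinear parabolic systems. *Adv. Math.* 22, 1976.

[19] T. Seppäläinen. A microscopic model for the Burgers equation and longest increasing subsequences. *Electron. J. Probab.* 1, 1996.

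[20] T. Seppäläinen. Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. *Ann. Probab.* 27, 1999.
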